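# A short proof of the rational dependence of CR mappings on their jets

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Consider germs $(M,p_0)$ and $(M',p_0')$ of smooth generic submanifolds of $\mathbb C^N$ and $\mathbb C^{N'}$. A smooth CR mapping $(M,p_0)\to(M',p_0')$ is *CR submersive* if its differential at $p_0$ carries the complex tangent space of $M$ onto that of $M'$. The Taylor expansion at $p_0$ of a smooth CR mapping is the restriction to $M$ of a unique formal holomorphic mapping, which sends $M$ into $M'$ ([BER4, §1.7]). It is therefore enough to study formal mappings.

We give a short, self-contained proof of the following theorem of Baouendi, Ebenfelt, and Rothschild [BER3, Theorem 1]. The definitions are recalled in §1. We write $J^m$ for the space of $m$-jets of holomorphic mappings $(\mathbb C^N,p_0)\to(\mathbb C^{N'},p_0')$, with the derivatives of orders $1,\dots,m$ as coordinates.

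**Theorem 1.** *Suppose that $M$ has codimension $d$ and is of finite type at $p_0$, and that $M'$ is $\ell$-nondegenerate at $p_0'$, where $\ell\ge0$. For a formal mapping $H$, let $\Lambda_H\in J^{(d+1)\ell}$ be the jet of $H$ if $d+1$ is even, and the complex conjugate of that jet if $d+1$ is odd. There are finitely many series*
$$
\Psi^\sigma(Z,\Lambda)=\sum_\alpha \frac{c^\sigma_\alpha(\Lambda)}{P^\sigma(\Lambda)^{m^\sigma_\alpha}}\,(Z-p_0)^\alpha, \tag{0.1}
$$
*where $P^\sigma$ and the $N'$ components of $c^\sigma_\alpha$ are polynomials on $J^{(d+1)\ell}$ and the $m_\alpha^\sigma$ are nonnegative integers, with the following properties.*

(i) *If $H\colon(M,p_0)\to(M',p_0')$ is a formal CR submersive mapping, then $P^\sigma(\Lambda_H)\ne0$ for some $\sigma$, and $H(Z)=\Psi^\sigma(Z,\Lambda_H)$ for every such $\sigma$.*

(ii) *If $M$ and $M'$ are real-analytic, then (0.1) converges uniformly near $(p_0,\Lambda_0)$ whenever $P^\sigma(\Lambda_0)\ne0$.*

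In particular, formal CR submersive mappings are determined by their jets of order $(d+1)\ell$, and they converge when $M$ and $M'$ are real-analytic.

Theorem 1 will be deduced from Theorem 2.1.2 below. Like [BER3, Theorem 2.1.5], that result applies to formal submanifolds and replaces $d+1$ by a possibly smaller integer depending only on $M$. We do not reproduce one further feature of [BER3, Theorem 2.1.5], which is not part of Theorem 1: the denominators there are powers of a minor of the first jet. An example in §2.2 shows that this minor alone does not suffice. We prove that the minor and its complex conjugate together do.

The main tool is the sequence of Segre mappings $v^k$ of $M$, and the proof has three steps.

1. *The mapping $v^{d+1}$ has generic rank $N$* (§3.1). Vector fields that can be lifted through a formal mapping are closed under brackets, and a dimension count does the rest.
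2. *Composition with $v^{d+1}$ has a linear left inverse that preserves polynomial dependence on parameters and convergence* (§3.2). The inverse is given by the single formula (3.2.2). Its convergence follows from Cauchy's inequalities on a circle.
3. *The series $H\circ v^{d+1}$ can be expressed through $\Lambda_H$* (§3.3 and §4). We treat the reciprocals of the minor and of its conjugate as two additional variables. All coefficients are then polynomials, and no denominators have to be followed through the iteration.

Only linear algebra, the implicit function theorem, and Cauchy's inequalities are used.

We close the introduction with the history of the theorem and of these arguments. Jet parametrizations were obtained in [BER2] for real-analytic hypersurfaces and by Zaitsev [Z] in higher codimension. The Segre mappings and the rank criterion come from [BER1], and iterating a reflection identity along them is the method of [BER2], [Z], and [BER3]. In [BER3] the rank criterion is reduced, by means of canonical coordinates, to the weighted homogeneous case treated in [BER1]. The mapping $H$ is then recovered from a Segre mapping of twice the order by a singular implicit function theorem, and a separate argument halves the resulting jet order. None of these constructions is needed here, and neither are normal coordinates.

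A proof of the rank criterion without canonical coordinates, based on formal flows and a formal Nagano theorem, is given in [BER5]. Merker [M] derives the criterion from the flows of the complexified CR vector fields, and points out that his method extends to formal manifolds. We use his pair of families of vector fields, but no flows or orbits. The bracket argument in §3.1 is an algebraic version of Krener's proof of accessibility [K].

The closest earlier proof, and the simplest known to us, is that of Della Sala, Lamel, and Reiter [DLR, Theorem 6]. It concerns real-analytic submanifolds and the larger class of mappings introduced by Lamel [L]. It has the same three steps, but quotes the rank criterion from [BER1], the reflection identity from [L], and the left inverse from Juhlin and Lamel [JL, Theorems 5 and 6], whose result also allows the inner mapping to vary. Our contribution is the short direct proof of each step, for formal and real-analytic submanifolds at once.

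Formula (3.2.2) combines two known devices. One is the use of Cramer's rule to differentiate through a mapping of full generic rank (see e.g. [B]), familiar from work on the convergence theorem of Gabrielov and Eakin–Harris [EH]. The other is the extraction of the constant term of a Laurent series along a line, as in [BER3, §4.1]. Denominators involving both the first jet and its conjugate appear in Lamel and Mir [LM, Theorem 2.1].

## §1. Preliminaries on formal generic submanifolds

We take $p_0=0$ and $p_0'=0$. A *formal mapping* is a tuple of formal power series without constant terms. Its *generic rank*, denoted by $\operatorname{Rk}$, is the rank of its Jacobian matrix over the field of fractions of the power series ring. A bar over a series conjugates its coefficients.

A *formal generic submanifold* $M\subset\mathbb C^N$ of codimension $d$ is given by the ideal generated by the components of some $\rho\in\mathbb C[[Z,\zeta]]^d$ satisfying
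$$
\rho(0)=0,\qquad \rho(Z,\zeta)=\bar\rho(\zeta,Z),\qquad \operatorname{rank}\rho_Z(0)=d.
$$
For a smooth submanifold, $\rho(Z,\bar Z)$ is the Taylor series of a defining function.

Put $n=N-d$. After a linear change of coordinates, we may write $Z=(z,w)$ and $\zeta=(\chi,\tau)$ in $\mathbb C^n\times\mathbb C^d$, with $\rho_z(0)=0$. By the implicit function theorem and the reality of $\rho$, the equation $\rho=0$ is equivalent to each of
$$
Z=\gamma(z,\zeta):=(z,Q(z,\zeta)),\qquad \zeta=\bar\gamma(\chi,Z)=(\chi,\bar Q(\chi,Z)), \tag{1.1}
$$
where $Q$ is a formal mapping with $Q_z(0)=0$.

Thus the formal manifold $\mathcal M=\{\rho=0\}$, whose ring of functions is $\mathbb C[[Z,\zeta]]/(\rho)$, has two coordinate systems, $(z,\zeta)$ and $(\chi,Z)$. For $1\le i\le n$, define vector fields on $\mathcal M$ by
$$
L_i=\frac{\partial}{\partial z_i}\ \text{ in the coordinates }(z,\zeta),\qquad
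\bar L_i=\frac{\partial}{\partial \chi_i}\ \text{ in the coordinates }(\chi,Z). \tag{1.2}
$$
These are bases of the $(1,0)$ and the $(0,1)$ vector fields. The submanifold $M$ is of *finite type* if the values at $0$ of these fields and of their iterated brackets span a space of dimension $N+n=\dim\mathcal M$.

We use the same notation, with primes, for $M'$. This submanifold is *$\ell$-nondegenerate* if $\ell$ is the least integer such that the vectors $\bar L'^{\alpha}(\partial\rho'_j/\partial Z')(0)$, with $|\alpha|\le\ell$ and $1\le j\le d'$, span $\mathbb C^{N'}$. By the Leibniz rule, the span is unchanged when $\rho'$ is multiplied by an invertible matrix of series. We may therefore compute it from $\tau'-\bar Q'(\chi',Z')$, and we find that
$$
Z'\longmapsto\big(\partial_{\chi'}^\alpha\bar Q'(0,Z')\big)_{|\alpha|\le\ell}\quad\text{has rank $N'$ at }0. \tag{1.3}
$$

Write a formal mapping $H\colon(\mathbb C^N,0)\to(\mathbb C^{N'},0)$ as $(F,G)$, according to $Z'=(z',w')$. It *sends $M$ into $M'$* if
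$$
\bar G(\zeta)=\bar Q'(\bar F(\zeta),H(Z))\quad\text{on }\mathcal M. \tag{1.4}
$$
The complex tangent spaces at the origin are $\{w=0\}$ and $\{w'=0\}$. Such a mapping is therefore *CR submersive* precisely when $F_z(0)$ has rank $n'$.

## §2. Parametrization of formal mappings

### §2.1. The main result

For a subset $\sigma\subset\{1,\dots,n\}$ with $n'$ elements, put $z_\sigma=(z_i)_{i\in\sigma}$ and
$$
\Delta_\sigma(H)=\det\frac{\partial F}{\partial z_\sigma}(0), \tag{2.1.1}
$$
an empty determinant being $1$. Let $\mathcal F_\sigma$ be the set of formal mappings $H$ sending $M$ into $M'$ with $\Delta_\sigma(H)\ne0$. The union of the sets $\mathcal F_\sigma$ is the set of formal CR submersive mappings.

By the *analytic case* we mean that $\rho$ and $\rho'$, and hence $Q$ and $Q'$, converge. A series is *fixed* if it does not depend on $H$ and, in the analytic case, converges. A series
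$$
U(x;\lambda)=\sum_\beta U_\beta(\lambda)x^\beta,\qquad\lambda\in\mathbb C^q,
$$
is *admissible* if every $U_\beta$ is a polynomial and, in the analytic case, the series converges absolutely and uniformly near $(0,\lambda_0)$ for every $\lambda_0\in\mathbb C^q$. Terms and operations defined for series apply to tuples componentwise.

**Theorem 2.1.2.** *Let $M$ be a formal generic submanifold of finite type and of codimension $d\ge1$, and let $M'$ be an $\ell$-nondegenerate formal generic submanifold. There is an integer $k_1$, depending only on $M$, with $1<k_1\le d+1$, such that the following holds for every $k\ge k_1$ and every $\sigma$. Put $\Lambda_H=j_0^{k\ell}H$ for even $k$, and $\Lambda_H=\overline{j_0^{k\ell}H}$ for odd $k$.*

(a) *There is an admissible series $\Phi^\sigma(Z;\Lambda,a,b)$, with parameters $(\Lambda,a,b)\in J^{k\ell}\times\mathbb C^2$, such that*
$$
H(Z)=\Phi^\sigma\Big(Z;\ \Lambda_H,\ 1/\Delta_\sigma(H),\ 1/\overline{\Delta_\sigma(H)}\Big),\qquad H\in\mathcal F_\sigma. \tag{2.1.3}
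$$

(b) *There are polynomials $P^\sigma,A^\sigma,B^\sigma$ on $J^{k\ell}$ such that a formal mapping $H$ sending $M$ into $M'$ belongs to $\mathcal F_\sigma$ if and only if $P^\sigma(\Lambda_H)\neq0$, and in that case*
$$
1/\Delta_\sigma(H)=\frac{A^\sigma(\Lambda_H)}{P^\sigma(\Lambda_H)},\qquad
1/\overline{\Delta_\sigma(H)}=\frac{B^\sigma(\Lambda_H)}{P^\sigma(\Lambda_H)}. \tag{2.1.4}
$$

### §2.2. Necessity of the conjugate minor

This subsection is not used in the proofs. In [BER3, Theorem 2.1.5] the denominators are asserted to be powers of a polynomial in the first jet, which (4.1.42)–(4.1.43) of that paper identify as $\Delta_\sigma$. For even $k$, this amounts to omitting the last argument in (2.1.3). The following example shows that it cannot be omitted.

**Example 2.2.1.** Let $\varphi_1=z$, $\varphi_2=z+z^5$, $\varphi_3=z^2$, and
$$
M=\{\operatorname{Im}w_j=|\varphi_j(z)|^2,\ j=1,2,3\}\subset\mathbb C^4,\qquad
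M'=\{\operatorname{Im}w'=|z'|^2\}\subset\mathbb C^2.
$$
Then $M'$ is $1$-nondegenerate. In the coordinates $(\chi,Z)$, the iterated brackets of $L_1$ and $\bar L_1$ include the fields
$$
2i\sum_j\varphi_j^{(p)}(z)\,\varphi_j^{(p)}(\chi)\,\frac{\partial}{\partial w_j},\qquad p\ge1.
$$
Taking $p=1,2,5$ shows that $M$ is of finite type. The integer $k_1$, both in [BER3] and below, equals $4$, because the $k$th Segre mapping has only $k$ variables and must have generic rank $4$.

For $c\neq0$ and $j=1,2$, the mapping $(c\varphi_j(z),|c|^2w_j)$ sends $M$ into $M'$. Its minor is $\Delta=c$ and its $4$-jet is $(cz,|c|^2w_j)$. Suppose that the coefficient of $z^5$ in $F$ were always $C(j_0^4H)/\Delta^m$, for some polynomial $C$ and some $m\ge0$. Then
$$
C(cz,\mu w_1)=0,\qquad C(cz,\mu w_2)=c^{m+1}
$$
whenever $\mu=|c|^2\ne0$. The functions $c^p|c|^{2q}$ are linearly independent, so both equalities hold for all $(c,\mu)\in\mathbb C^2$. They contradict each other at $(c,\mu)=(1,0)$.

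The example concerns the polynomial and the integer constructed in [BER3]. We make no claim about other choices of them.

## §3. Tools for the proof

### §3.1. The rank of the Segre mappings

Let $t^1,t^2,\dots$ be variables in $\mathbb C^n$, and put $t^0=0$. The *Segre mappings* of $M$ are defined by
$$
v^0=0,\qquad v^j(t^1,\dots,t^j)=\gamma\big(t^j,\bar v^{j-1}(t^1,\dots,t^{j-1})\big). \tag{3.1.1}
$$
The pair $(v^j,\bar v^{j-1})$ satisfies the first equation in (1.1), so it is a formal mapping into $\mathcal M$. It therefore satisfies the second equation as well:
$$
\bar\gamma(t^{j-1},v^j)=\bar v^{j-1}. \tag{3.1.2}
$$

Let $u\colon(\mathbb C^m,0)\to(\mathbb C^p,0)$ be any formal mapping in variables $t$, and let $K$ be the field of fractions of $\mathbb C[[t]]$. A *lift through $u$* of a formal vector field $X$ on $\mathbb C^p$ is a derivation $D=\sum a_i\,\partial/\partial t_i$, with $a_i\in K$, such that
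$$
D(h\circ u)=(Xh)\circ u\quad\text{for every formal series }h. \tag{3.1.3}
$$
If $D_1,D_2$ lift $X_1,X_2$, then applying (3.1.3) twice shows that $[D_1,D_2]$ lifts $[X_1,X_2]$.

Let $E\subset K^p$ be the span of the columns of $\partial u/\partial t$. By the chain rule, $X$ has a lift if and only if its coefficient vector, composed with $u$, lies in $E$. Neither the existence of a lift nor $\dim E=\operatorname{Rk}u$ depends on the coordinates in the target.

**Proposition 3.1.4.** *If $M$ is of finite type, then the numbers $r_j=\operatorname{Rk}v^j$ increase strictly until they reach $N$, and are equal to $N$ from then on. In particular, $r_{d+1}=N$.*

*Proof.* Fix $j\ge1$ and consider the mapping $u=(v^j,\bar v^{j-1})$ into $\mathcal M$. In the coordinates $(z,\zeta)$ it is $(t^j,\bar v^{j-1})$, and $\bar v^{j-1}$ does not involve $t^j$. Hence $\operatorname{Rk}u=n+r_{j-1}$, and $\partial/\partial t^j_i$ lifts $L_i$.

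In the coordinates $(\chi,Z)$ the same mapping is $(t^{j-1},v^j)$. Form $E\subset K^n\times K^N$ in these coordinates. Its projection to $K^N$ has dimension $r_j$, so
$$
\dim\big(E\cap(K^n\times\{0\})\big)=n+r_{j-1}-r_j.
$$
The left side is at most $n$, and thus $r_j\ge r_{j-1}$.

Suppose that $r_j=r_{j-1}$. Then $K^n\times\{0\}\subset E$, which says that every $\bar L_i$ has a lift. All iterated brackets of the fields (1.2) therefore have lifts. By finite type, we can choose $N+n$ of these fields and brackets that are independent at $0$. Their coefficient vectors, composed with $u$, lie in $E$ and have a determinant with nonzero constant term. Hence $\dim E=N+n$, that is, $r_{j-1}=N$.

This proves the first assertion. The second follows because $r_1=n=N-d$. ∎

### §3.2. A left inverse for composition

**Proposition 3.2.1.** *Let $v\colon(\mathbb C^m,0)\to(\mathbb C^N,0)$ be a fixed formal mapping with $\operatorname{Rk}v=N$. There is a linear mapping $T\colon\mathbb C[[t]]\to\mathbb C[[Z]]$ such that $T(h\circ v)=h$ for all $h\in\mathbb C[[Z]]$. Applied for each value of the parameter, $T$ takes admissible series to admissible series.*

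*Proof.* Adjoin $m-N$ of the variables $t$ to $v$ so as to obtain a mapping $u=(v,t'')$ whose Jacobian determinant $\delta$ is a nonzero series. By Cramer's rule, each $\partial/\partial Z_i$ has a lift $D_i$ through $u$, with coefficients in $\delta^{-1}\mathbb C[[t]]$.

Let $\kappa$ be the order of $\delta$ at $0$, and choose $e\in\mathbb C^m$ such that $\delta(se)\in\mathbb C[[s]]$ also has order $\kappa$. For $f\in\mathbb C[[t]][1/\delta]$, let $\operatorname{ct}f$ be the coefficient of $s^0$ in the formal Laurent series $f(se)$. Define
$$
Tg=\sum_\alpha \operatorname{ct}(D^\alpha g)\,\frac{Z^\alpha}{\alpha!},\qquad D^\alpha=D_1^{\alpha_1}\cdots D_N^{\alpha_N}. \tag{3.2.2}
$$
If $g=h\circ v$, then $D^\alpha g=(\partial^\alpha h)\circ v$ is a power series with constant term $\partial^\alpha h(0)$. Thus $Tg=h$.

Assign to a quotient $g/\delta^p$ the order $\operatorname{ord}g-p\kappa$. Each $D_i$ lowers the order by at most $\kappa+1$, and $\operatorname{ct}$ vanishes on elements of positive order. Hence $\operatorname{ct}(D^\alpha g)$ is a linear form in the coefficients of $g$ of degree at most $(\kappa+1)|\alpha|$. If the coefficients of $g$ are polynomials in $\lambda$, then so are those of $Tg$.

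Finally, in the analytic case, let $g(t;\lambda)$ be admissible and fix $\lambda_0$. Choose a polydisc $\Omega$ about $0$ and a neighborhood $V$ of $\lambda_0$ such that $u$ is holomorphic on $\Omega$, and $g$ is holomorphic and bounded on $\Omega\times V$. Choose $\varepsilon>0$ such that $se\in\Omega$ and $\delta(se)\ne0$ for $0<|s|\le\varepsilon$. Then $\operatorname{ct}(D^\alpha g)$ is the mean value of $D^\alpha g$ over the circle $\{se:|s|=\varepsilon\}$.

Near each point of this circle the components of $u$ are holomorphic coordinates, and $D_1,\dots,D_N$ are the partial derivatives with respect to the first $N$ of them. Cauchy's inequalities and the compactness of the circle give a constant $C$ such that
$$
|(D^\alpha g)(se;\lambda)|\le\alpha!\,C^{|\alpha|+1}\qquad\text{for all }\alpha,\ |s|=\varepsilon,\ \lambda\in V.
$$
The coefficient of $Z^\alpha$ in $Tg$ is therefore bounded by $C^{|\alpha|+1}$ on $V$. This proves convergence near $(0,\lambda_0)$. ∎

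### §3.3. The reflection identity

Fix $\sigma$ and write $\Delta=\Delta_\sigma(H)$. We consider power series in variables $x$ that depend on $H\in\mathcal F_\sigma$. Numbers depending on $H$, such as $1/\bar\Delta$, are regarded as constant series.

We say that a series is *built from* $y_1,\dots,y_q$ if it is obtained from these and from fixed series by a finite sequence of additions, multiplications, and substitutions, the sequence being the same for all $H$. A *substitution* forms $S(u_1,\dots,u_p)$, where $S$ is fixed and the $u_i$ are series already obtained that vanish at $x=0$ for every $H$. This relation is transitive. It is preserved when all the series are conjugated, or are composed with one fixed formal mapping $x=x(t)$.

**Lemma 3.3.1.** *Let $u$ be built from $y=(y_1,\dots,y_q)$.*

(i) *The first derivatives of $u$ are built from the $y_j$ and their first derivatives.*

(ii) *If the $y_j$ are constant series, then $u=U(x;y)$ for an admissible $U$ independent of $H$.*

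*Proof.* We use induction on the number of operations. Part (i) follows from the product and chain rules.

Part (ii) is clear for the $y_j$, for fixed series, and for sums and products. Consider a substitution into $S$ of a tuple $U(x;y)$, with $U$ admissible. Since $U(0;y)=0$ for every $H$, the result is the value at $\lambda=y$ of
$$
S\big(U(x;\lambda)-U(0;\lambda)\big).
$$
The argument of $S$ now vanishes at $x=0$ for all $\lambda$. Hence this series has polynomial coefficients and, in the analytic case, is holomorphic near every point $(0,\lambda_0)$. It is thus admissible. ∎

Let $\mathcal E_m$ be the ring of series in $(\chi,Z)$ built from
$$
1/\bar\Delta\qquad\text{and}\qquad(\partial^\beta\bar H)(\bar\gamma(\chi,Z)),\quad|\beta|\le m.
$$
By Lemma 3.3.1 (i), differentiation with respect to any component of $(\chi,Z)$ maps $\mathcal E_m$ into $\mathcal E_{m+1}$.

**Proposition 3.3.2.** *If $M'$ is $\ell$-nondegenerate, then the components of $\partial^\alpha H(Z)$ belong to $\mathcal E_{\ell+|\alpha|}$ for every $\alpha$.*

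*Proof.* By the preceding remark, it suffices to treat $H$ itself. Put $f=\bar F\circ\bar\gamma$ and $g=\bar G\circ\bar\gamma$. These have components in $\mathcal E_0$, and (1.4) reads
$$
g(\chi,Z)=\bar Q'\big(f(\chi,Z),H(Z)\big). \tag{3.3.3}
$$
The matrix $W=\partial f/\partial\chi_\sigma$ has entries in $\mathcal E_1$, and $\det W(0)=\bar\Delta$ because $Q_z(0)=0$. Substituting $1-\bar\Delta^{-1}\det W$ into the geometric series shows that $\bar\Delta/\det W\in\mathcal E_1$. By Cramer's rule, $W^{-1}$ has entries in $\mathcal E_1$. The vector fields
$$
X_i=\sum_{j\in\sigma}(W^{-1})_{ji}\,\frac{\partial}{\partial\chi_j},\qquad 1\le i\le n',
$$
therefore map $\mathcal E_m$ into $\mathcal E_{m+1}$. They annihilate $H(Z)$, and $(X_if_p)$ is the identity matrix. Applying them repeatedly to (3.3.3), we obtain
$$
(\partial^\beta_{\chi'}\bar Q')(f,H(Z))=X^\beta g\in(\mathcal E_\ell)^{d'},\qquad|\beta|\le\ell. \tag{3.3.4}
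$$

By (1.3), the fixed formal mapping
$$
\Theta(\chi',Z')=\Big(\chi',\ \big(\partial^\beta_{\chi'}\bar Q'(\chi',Z')-\partial^\beta_{\chi'}\bar Q'(0,0)\big)_{|\beta|\le\ell}\Big)
$$
has injective differential at $0$. Applying the inverse function theorem to $n'+N'$ of its components, we find a fixed $S$ with $S(\Theta(\chi',Z'))=Z'$. The components of $\Theta(f,H(Z))$ vanish at the origin, and they belong to $\mathcal E_\ell$ by (3.3.4). Hence $H(Z)=S(\Theta(f,H(Z)))$ has components in $\mathcal E_\ell$. ∎

## §4. Proofs of the theorems

*Proof of Theorem 2.1.2.* Let $k_1$ be the least integer with $\operatorname{Rk}v^{k_1}=N$. Since $\operatorname{Rk}v^1=n<N$, Proposition 3.1.4 gives $1<k_1\le d+1$ and $\operatorname{Rk}v^k=N$ for $k\ge k_1$. Fix such a $k$, and fix $\sigma$.

(a) Substitute $(\chi,Z)=(t^{j-1},v^j)$ in Proposition 3.3.2. By (3.1.2), for $j\ge1$,
$$
(\partial^\alpha H)\circ v^j\ \text{ is built from }\ 1/\bar\Delta\ \text{ and }\ (\partial^\beta\bar H)\circ\bar v^{j-1},\quad|\beta|\le\ell+|\alpha|. \tag{4.1}
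$$
Use (4.1) with $j=k$ and $\alpha=0$, then its conjugate with $j=k-1$, and so on alternately down to $j=1$. Each step adds $\ell$ to the order of the derivatives and conjugates once. Since $v^0=0$, it follows that $H\circ v^k$ is built from the constants $\Lambda_H$, $1/\Delta$, and $1/\bar\Delta$. Lemma 3.3.1 (ii) provides an admissible $U$ with
$$
H\circ v^k=U(t;\Lambda_H,1/\Delta,1/\bar\Delta),\qquad H\in\mathcal F_\sigma.
$$
Apply the operator $T$ of Proposition 3.2.1, for $v=v^k$, to both sides. This gives (2.1.3) with $\Phi^\sigma=TU$.

(b) If $\ell=0$, then (1.3) forces $n'=0$. Thus $\Delta=1$, and we take $P^\sigma=A^\sigma=B^\sigma=1$.

Let $\ell\ge1$, so that $\ell+1\le k\ell$. Apply Lemma 3.3.1 (ii) to (4.1) with $j=1$ and $|\alpha|=1$, and set $t^1=0$. We find that the first derivatives of $H$ at $0$, and hence $\Delta$, are polynomials in $1/\bar\Delta$ and $\overline{j_0^{\ell+1}H}$. Conjugating and clearing the denominator, we obtain an integer $\nu\ge0$ and a polynomial $R$ such that
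$$
\Delta^\nu\bar\Delta=R(j_0^{\ell+1}H),\qquad H\in\mathcal F_\sigma. \tag{4.2}
$$
Regard $\Delta_\sigma$ and $R$ as polynomials on $J^{k\ell}$, noting that $\Delta_\sigma$ has real coefficients. Set
$$
(P^\sigma,A^\sigma,B^\sigma)=
\begin{cases}
(\Delta_\sigma R,\ R,\ \Delta_\sigma^{\nu+1}),& k\text{ even},\\
(\Delta_\sigma\bar R,\ \Delta_\sigma^{\nu+1},\ \bar R),& k\text{ odd}.
\end{cases}
$$
If $\Delta_\sigma(H)=0$, then $P^\sigma(\Lambda_H)=0$. If $H\in\mathcal F_\sigma$, then by (4.2) the number $P^\sigma(\Lambda_H)$ equals $\Delta^{\nu+1}\bar\Delta$ for even $k$, and $\bar\Delta^{\nu+1}\Delta$ for odd $k$. It is thus nonzero, and (2.1.4) follows. ∎

*Proof of Theorem 1.* The linear changes of coordinates made in §1 act linearly on jets and on their conjugates, so they do not affect the statement. If $n<n'$, there are no CR submersive mappings and nothing is to be proved. If $d=0$, then $v^1$ is the identity, and (4.1) with $j=1$ and Lemma 3.3.1 (ii) give the theorem with $P^\sigma=\Delta_\sigma$.

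Otherwise, apply Theorem 2.1.2 with $k=d+1$ and put
$$
\Psi^\sigma(Z,\Lambda)=\Phi^\sigma\Big(Z;\ \Lambda,\ \frac{A^\sigma(\Lambda)}{P^\sigma(\Lambda)},\ \frac{B^\sigma(\Lambda)}{P^\sigma(\Lambda)}\Big).
$$
The coefficients of $\Phi^\sigma$ are polynomials, so $\Psi^\sigma$ has the form (0.1). Every formal CR submersive mapping lies in some $\mathcal F_\sigma$, so (i) follows from parts (a) and (b). In the analytic case, $\Phi^\sigma$ converges uniformly near every point $(0;\Lambda_0,a_0,b_0)$, and the two quotients are holomorphic where $P^\sigma\neq0$. This proves (ii). ∎
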